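\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\RM}{\mathrm{MR}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dimst}{\dim_{\mathrm{st}}}
\newcommand{\dimo}{\dim_{\mathrm{o}}}
\newcommand{\Geq}{\Gamma^{\mathrm{eq}}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathbb{U}}
\newcommand{\Zz}{\mathbb{Z}}
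\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\FD}{\textup{(FD)}}
\newcommand{\FDo}{\textup{(FD$_\omega$)}}
\newcommand{\dsc}[2]{(\mathrm{d}_{#1}#2)}

\title{Amenable groups in metastable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrushovski and Rideau-Kikuchi showed that an Abelian group definable in a
metastable theory of finite rank is an extension of a group coming from
$\Gamma$ by a direct limit of stably dominated groups. We determine exactly
which groups decompose in this way, in an arbitrary metastable theory and with
no bound on rank or weight: they are the groups that are definably amenable
modulo $\Gamma$. When $\Gamma$ is $o$-minimal, the limit stably dominated
subgroup is an intersection of kernels of definable homomorphisms to groups
definable in $\Gamma$. Under the finiteness hypothesis of Hrushovski and
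Rideau-Kikuchi, it is a single such kernel. Finally, we show that in finite
rank every definable group, amenable or not, has a stably dominated subgroup
of full stable dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed valued field, with valuation ring $\Oo$ and
value group $\Gamma$, and consider the group of affine maps $x\mapsto ax+b$ of
$K$. The valuation of $a$ is a homomorphism from this group onto $\Gamma$. Its
kernel is the directed union of the subgroups defined by $\val(a)=0$ and
$\val(b)\geq\alpha$. The generic behavior of each of these subgroups is
controlled by an algebraic group over the residue field. The group $\SL_2(K)$
has no such description. It has many subgroups controlled by the residue
field, such as the conjugates of $\SL_2(\Oo)$, but they do not form a directed
system. This paper is about what separates the two cases.

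The setting is that of metastable theories \cite{HHM,HR}. Let $\Gamma$ be a
stably embedded $\emptyset$-definable set which is orthogonal to the stable
part. Stable domination, and the finite rank hypotheses \FD{} and \FDo, are
recalled in \S\ref{S:prelim}.

\begin{defn}[Metastability]
A theory is \emph{metastable} over $\Gamma$ if the following hold.
\begin{itemize}
\item[(B)] Every small set lies in a \emph{metastability basis}: a small set
  $C$ such that, for every tuple $b$, the type of $b$ over
  $\Gamma_C(b):=C\cup(\Geq\cap\dcl(Cb))$ is stably dominated.
\item[(E)] Every type over a set $A=\acl(A)$ has a global $A$-invariant
  extension.
\end{itemize}
\end{defn}

\begin{defn}[{cf.\ \cite[Definitions 5.6 and 5.14]{HR}}]\label{D:limit}
A pro-definable group $H$ is \emph{limit stably dominated} if it is the union
of a uniformly pro-definable family $(S_t)_{t\models q}$ of connected stably
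dominated subgroups, where $q$ is a type over a small set, such that every
small subfamily has an upper bound and every connected stably dominated
subgroup of $H$ lies in some $S_t$.

A coset space $G/A$ is \emph{almost $\Gamma$-internal} if there is a
pro-definable map from $G$ to $\Geq$ each fiber of which meets boundedly many
cosets.
\end{defn}

The main theorem of Hrushovski and Rideau-Kikuchi
\cite[Theorems 1.8 and 5.16]{HR} concerns Abelian groups. It says that an
Abelian group of bounded weight has a limit stably dominated subgroup $H$ with
almost $\Gamma$-internal quotient. Under \FDo, the subgroup $H$ is the kernel
of a definable homomorphism to a group definable in $\Gamma$. We remove the
bound on the weight, and we replace commutativity by a necessary and
sufficient condition.

\begin{thm}[cf.\ Theorem \ref{T:main}]\label{T:A}
Let $G$ be a pro-limit of groups interpretable in a metastable theory. The
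following are equivalent.
\begin{enumerate}
\item $G$ has a normal limit stably dominated subgroup $H$ with $G/H$ almost
  $\Gamma$-internal.
\item $G$ has a definably amenable pro-definable subgroup $A$ with $G/A$
  almost $\Gamma$-internal.
\item Every stably dominated type on $G$ concentrates on a coset of a
  connected stably dominated subgroup.
\end{enumerate}
In that case $H$ is the union of all the connected stably dominated subgroups
of $G$.
\end{thm}

We call such groups \emph{$\Gamma$-amenable}. They include all definably
amenable groups, and hence all solvable ones. Nothing is assumed about
$\Gamma$ in Theorem \ref{T:A}. The more one assumes, the closer $H$ comes to
being definable.

\begin{thm}[cf.\ Theorems \ref{T:kernels} and \ref{T:def}]\label{T:B}
Let $G$ be a $\Gamma$-amenable group interpretable in a metastable theory,
with $\Gamma$ $o$-minimal, and let $H$ be as above.
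\begin{enumerate}
\item $H$ is the intersection of the kernels of definable homomorphisms
  $\lambda$ from $G$ onto definable groups $\Lambda\subseteq\Gamma^n$.
\item Under \FD, there is one such $\lambda$ with $\ker(\lambda)/H$ profinite.
\item Under \FDo, there is one such $\lambda$ with $\ker(\lambda)=H$.
  Moreover $H$ is connected and has a generic type.
\end{enumerate}
\end{thm}

Thus the conclusion of \cite[Theorem 1.8]{HR} holds for a group if and only if
that group is $\Gamma$-amenable. Theorems \ref{T:A} and \ref{T:B}(1) also
apply to metastable theories of infinite rank, where they go beyond \cite{HR}
already for Abelian groups. Examples are existentially closed valued fields
with a contractive derivation \cite{Rid} and separably closed valued fields of
finite imperfection degree \cite{HKR}.

The argument of \cite{HR} finds, by a weight bound, one term of a long
independent sum which is independent from the sum, and then uses commutativity
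to move that term to the front. We argue differently. An invariant measure
gives, by double counting, an element $b$ such that a generic realization $a$
of a stably dominated type $p$ remains generic over $a\cdot b$. Property (B)
turns $b$ into a stably dominated type $s$ such that $p$ lies in a coset of
$\Stab(s)$. Property (E) then moves $s$ into the smallest group a coset of
which contains $p$, and this makes that group stably dominated. Property (E)
was included in \cite{HR} mainly for the sake of descent, where it is now
known to be unnecessary \cite{SV}; here it is used directly.

For an arbitrary group, \cite[Problem 1.9]{HR} asks, under \FDo, for a limit
stably dominated definable subgroup $H$ with $H\backslash G/H$ internal to
$\Gamma$. We do not solve this problem. Theorems \ref{T:A} and \ref{T:B}
decide when $H$ can be taken normal, and Corollary \ref{C:double} covers some
further groups. In general we prove the following analogue of van Dantzig's
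theorem on compact open subgroups. It is \cite[Lemma 5.5]{HR} when $G$ is
Abelian.

\begin{thm}[cf.\ Theorem \ref{T:vD}]
In a metastable theory with \FD, every interpretable group $G$ has a definable
stably dominated subgroup with a stable homomorphic image of Morley rank
$\dimst(G)$.
\end{thm}

Decompositions of definably amenable groups are known in $o$-minimal
expansions of fields \cite{CP} and in $p$-adically closed fields \cite{PYZ}.
Other work on non-commutative groups in valued fields has concerned
infinitesimal subgroups and simple groups \cite{HHP,GHM}. A generically stable
idempotent type is the generic of its stabilizer in Abelian groups \cite{CGK}
and in NIP groups \cite{Che}. Those two results start from an idempotent,
whereas our task is to produce one, and we do not use them. The chain
arguments in Lemmas \ref{L:hull} and \ref{L:envelope} are variants of that of
Baldwin and Saxl \cite{BS}. We end the introduction with some examples.

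\begin{example}
\begin{enumerate}
\item Definable subgroups of stably dominated groups are $\Gamma$-amenable
  (Corollary \ref{C:examples}). This applies to every definable subgroup of
  $\SL_n(\Oo/\alpha\Oo)$, or of $\SL_n(\Oo)$. For instance the Iwahori
  subgroup of $\SL_2(\Oo)$ is the union, over $\alpha>0$, of the groups of
  matrices that are upper triangular modulo $\alpha\Oo$.
\item $\SL_2(K)$ is not $\Gamma$-amenable; cf.\ \cite[Example 1.14]{HR}.
\item If $\Gamma$ is a real closed field, then $\SL_2(\Gamma)$ is
  $\Gamma$-amenable, with $H$ trivial. It is not definably amenable.
\item The disjoint union of $(\Zz,+)$ and a divisible ordered Abelian group is
  metastable over the latter. If $G$ is the first sort, then
  $H=\bigcap_n nG$. So $H$ need not be definable in infinite rank.
\end{enumerate}
\end{example}

\section{Preliminaries}\label{S:prelim}

We fix a complete theory $T$ which eliminates imaginaries and is metastable
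over $\Gamma$, and a universal domain $\Uu$. Tuples and sets of parameters are
small but may be infinite. The letters $p,r,s,e$ denote global types, and
$\dsc{p}{x}\phi(x,y)$ is the $\phi$-definition of a definable type $p$.
References to \cite{HR} follow the numbering of its corrected arXiv version.

\subsection{Stable domination}

Let $\St_C$ be the union of the stable $C$-definable sets, and let
$\St_C(b)=\St_C\cap\dcl(Cb)$. The type $\tp(a/C)$ is \emph{stably dominated}
via a pro-$C$-definable map $f$ into $\St_C$ if
$\tp(b/Cf(a))\vdash\tp(b/Ca)$ whenever $\St_C(b)$ is independent from $f(a)$
over $C$. One can always let $f(a)$ enumerate $\St_C(a)$. We say that a global
type $p$ is \emph{stably dominated over $C$} if it is $C$-definable and $p|C$
is stably dominated.

\begin{fact}[{\cite{HHM}; see \cite[Propositions 2.9--2.11]{HR}}]\label{F:sd}
Let $C=\acl(C)$ and let $\tp(a/C)$ be stably dominated via $f$. Then
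$\tp(a/C)$ has a unique $C$-definable global extension $p$. For
$B\supseteq C$, the type $p$ is stably dominated over $B$ via $f$, and
$a\models p|B$ if and only if $\St_C(B)$ is independent from $f(a)$ over $C$.
Tensor products and push-forwards of stably dominated types are stably
dominated.
\end{fact}

If $r$ is $C$-invariant, then $r|C\vdash r|\acl(C)$. So two types that are
stably dominated over $C$ and agree over $C$ are equal.

\begin{notation}
If $C$ is a metastability basis, $s_{b/C}$ denotes the extension of
$\tp(b/\acl(\Gamma_C(b)))$ given by Fact \ref{F:sd}.
\end{notation}

The next lemma is standard. We refer to its second and third parts as
\emph{symmetry} and \emph{orthogonality}.

\begin{lem}\label{L:basic}
Let $p$ be stably dominated over $C$ and let $a\models p|C$.
\begin{enumerate}
\item For each formula $\phi(x,y)$ over $C$ there is an integer $m$ such that,
  for every Morley sequence $(a_i)$ of $p$ over $C$ and every $b$, we have
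  $\phi(a_i,b)\leftrightarrow\dsc{p}{x}\phi(x,b)$ for all but at most $m$
  indices $i$.
\item If $r$ is $C$-invariant and $c\models r|C$, then $c\models r|Ca$ if and
  only if $a\models p|Cc$.
\item If $\gamma$ is a tuple from $\Geq$, then $a\models p|\acl(C\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $C=\acl(C)$. If (1) fails, compactness gives an arbitrarily long
Morley sequence and a finite $b$ such that no $a_i$ realizes $p|Cb$. Then
$\St_C(b)$ forks with each of the independent sets $\St_C(a_i)$, which
contradicts local character in $\St_C$.

In (2), each condition determines $\tp(ac/C)$, so one implication suffices.
Let $(a_i)_{i<\omega}$ be a Morley sequence of $p$ over $C$, and let $c$
realize $r$ over $C$ and this sequence. The pairs $a_ic$ all have the same
type over $C$, so $a_i\models p|Cc$ by (1).

Finally $\St_C(\acl(C\gamma))\subseteq C$, because $\Gamma$ is orthogonal to
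the stable part. This gives (3).
\end{proof}

\subsection{Groups}

Throughout, $G$ is a pro-limit of definable groups, and all bases contain the
parameters of $G$. Products in $G$ are always written with a dot. We write
$p\star r$ for the push-forward of $p\otimes r$ under multiplication, and
$\Stab(p)=\{g: g\cdot p=p\}$. By compactness, a relatively definable subgroup
of $G$ is the pull-back of a definable subgroup of one of the groups in the
system. If $p$ is $C$-definable, $\Stab(p)$ is an intersection of relatively
$C$-definable subgroups \cite[Remark 3.7]{HR}.

A pro-definable group is \emph{stably dominated} if it carries a stably
dominated type with boundedly many translates. It is \emph{connected stably
dominated} if and only if it carries a left-invariant stably dominated type.
For such a group $S$, this type $e_S$ is unique, it is also right-invariant,
and $S=\Stab(e_S)$ \cite[\S3.3]{HR}. A pro-definable group is \emph{definably
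amenable} if there is a left-invariant finitely additive probability measure
on its relatively $\Uu$-definable subsets.

\begin{rem}\label{R:coset}
Let $F\leq G$ be pro-definable.
\begin{enumerate}
\item A stably dominated type $p$ concentrates on a left coset of $F$ if and
  only if $p^{-1}\star p$ concentrates on $F$. If $p$ and $F$ are defined over
  $C$, that coset contains every realization of $p|C$.
\item If $e_S$ concentrates on a left coset of $F$, then $S\leq F$. Indeed,
  for $h\in S$ and $a$ generic over $h$, both $a$ and $a\cdot h$ lie in that
  coset.
\end{enumerate}
\end{rem}

\subsection{Ranks}

The theory has \FD{} if the following hold.
\begin{itemize}
\item $\Gamma$ is $o$-minimal.
\item In a definable family, the stable members have bounded finite Morley
  rank, and those of a given rank form a definable subfamily.
\item For $X$ definable, the Morley ranks of the stable definable images of
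  $X$ have a maximum $\dimst(X)$, and the dimensions of its $\Gamma$-internal
  definable images have a maximum $\dimo(X)$.
\end{itemize}
The hypothesis \FDo{} adds that countable sets lie in $\aleph_1$-saturated
models that are metastability bases and satisfy a density condition on
isolated types \cite[Definition 2.21]{HR}. We use it only through Fact
\ref{F:groups}.

Assume \FD. Morley rank is then additive in the stable part. For a finite
tuple $a$, let $d(a/C)=\RM(\St_C(a)/C)$. If $X$ is $C$-definable and $a\in X$,
then $d(a/C)\leq\dimst(X)$. By the proof of \cite[Lemma 5.5]{HR},
\begin{equation}\label{E:subadd}
d(ab/C)\leq d(b/Ca)+d(a/C).
\end{equation}
For $p$ stably dominated over $C$ and $a\models p|C$, the number $d(a/C)$ is
non-decreasing in $C$. Let $d(p)$ be its maximum, and let $d(S)=d(e_S)$.

\begin{fact}\label{F:groups}
Let $G$ be definable and let $S\leq G$ be connected stably dominated.
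\begin{enumerate}
\item \FD{} There is a definable homomorphism $\theta$ from $S$ onto a
  definable stable group of Morley rank $d(S)$, and $e_S$ is stably dominated
  via any such $\theta$. A type on $S$ is generic if and only if its image
  under $\theta$ is generic
  \cite[Proposition 4.6 and its proof, Remark 4.7, Lemma 4.9]{HR}.
\item \FD{} If $d(S)=\dimst(G)$, then $S$ is the connected component of a
  definable stably dominated subgroup of $G$ \cite[Corollary 4.16]{HR}.
\item \FDo{} The connected component of a definable stably dominated group is
  definable \cite[Corollary 4.11]{HR}.
\item \FDo{} If a definable family of non-empty sets is a filter basis, then
  some definable type contains all its members \cite[Proposition 2.44]{HR}.
\item If $\Gamma$ is $o$-minimal and $G$ is almost $\Gamma$-internal, then $G$
  is $\Gamma$-internal \cite[Lemma 2.26]{HR}. It is then definably isomorphic
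  to a definable group $\Lambda\subseteq\Gamma^n$ \cite{EPR}, and has a
  smallest definable subgroup of finite index \cite{Pil}.
\end{enumerate}
\end{fact}

\subsection{The independence property}

We say that $\Gamma$ is NIP if no formula shatters an infinite subset of a
power of $\Gamma$. This holds when $\Gamma$ is $o$-minimal. We know no
reference for the following transfer result, which is needed only in
\S\ref{S:def}. For a related principle in valued fields, see \cite{JS}.

\begin{prop}\label{P:NIP}
If $\Gamma$ is NIP, then $T$ is NIP.
\end{prop}

\begin{proof}
We first deal with finite covers of $\Gamma$.

\begin{claim}
If $\pi:E\to\Geq$ is definable with fibers of size at most $m$, then no
formula shatters an infinite subset of $E$.
\end{claim}

\begin{proof}
We use induction on $m$, the case $m=1$ being the hypothesis. Suppose that
$\chi(z,y)$ shatters a sequence $(c_i)_{i<\omega}$ in $E$, indiscernible over
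the parameters. Choose $b$ such that $\chi(c_i,b)$ holds exactly for even $i$.
Since $\Gamma$ is NIP, the number of solutions of $\chi(z,b)$ in the fiber of
$c_i$ is eventually constant. The odd indices show that this constant is less
than $m$. So the $c_{2i}$, for large $i$, lie in a definable subset of $E$
with fibers of size less than $m$. They are shattered, a contradiction.
\end{proof}

Now suppose that $\phi(x,y)$ shatters an infinite set $I$. Let $r$ be a
non-realized global type finitely satisfiable in $I$, and let $C\supseteq I$
be a metastability basis. Let $\kappa=(|C|+|T|)^+$ and let $(a_i)_{i<\kappa}$
be a Morley sequence of $r$ over $C$. It is shattered by $\phi$, so there is
$b$ such that $\phi(a_i,b)$ holds exactly for even $i$. Put
\[p_i=s_{a_i/C},\qquad s_i=s_{a_{<i}/C},\qquad s=s_{b/C},\qquad
D=\acl(\Gamma_C(a_{<\kappa})\cup\Gamma_C(b)).\]

Since $a_i\models r|\acl(Ca_{<i})$, symmetry shows that $a_{<i}$ realizes
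$s_i$ over $\acl(\Gamma_C(a_{<i}))a_i$. By orthogonality,
$a_{<i}\models s_i|Da_i$ and $a_i\models p_i|D$. By symmetry again,
$a_i\models p_i|Da_{<i}$. So the sets $\St_D(a_i)$ are independent over $D$.

We also have $b\models s|D$, and $s$ is stably dominated over $D$ via a tuple
$f(b)$ of length less than $\kappa$. By local character, there is
$\alpha<\kappa$ such that $f(b)$ is independent from $\St_D(a_i)$ for all
$i\geq\alpha$. For these $i$ we get $b\models s|Da_i$, and so
$a_i\models p_i|Db$.

Let $c_0$ consist of the canonical parameter of the $\phi$-definition of
$p_0$, together with a finite tuple from $\Geq\cap\dcl(Ca_0)$ over which, with
$C$, that parameter is algebraic. As $p_0$ is determined by $C$ and $a_0$, we
have $c_0=h(a_0)$ for a $C$-definable map $h$. Let $c_i=h(a_i)$. These form a
$C$-indiscernible sequence in a set $E$ as in the Claim, and the
$\phi$-definition of $p_i$ is $\chi(c_i,y)$ for a fixed formula $\chi$. For
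$i\geq\alpha$, the formula $\chi(c_i,b)$ holds exactly when $i$ is even. Hence
$\chi$ shatters $(c_i)$, contradicting the Claim.
\end{proof}

\section{Groups generated by stably dominated types}

In this section $p$ is a stably dominated type concentrating on $G$.

\subsection{The hull of a type}

\begin{lem}\label{L:hull}
Among the intersections of relatively definable subgroups of $G$, there is a
smallest one $L(p)$ such that $p$ concentrates on a left coset of it. If $p$
is stably dominated over $C$, then $L(p)$ is pro-$C$-definable.
\end{lem}

\begin{proof}
Let $p'=p^{-1}\star p$. Let $L(p)$ be the intersection of the relatively
$C$-definable subgroups on which $p'$ concentrates. By Remark \ref{R:coset},
it suffices to show that $L(p)$ lies in every relatively definable subgroup
$F$, with arbitrary parameters, on which $p'$ concentrates. As $p'$ is
definable, $F$ belongs to a $C$-definable family $(F_u)_{u\in D}$ of subgroups
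on all of which $p'$ concentrates. The group $\bigcap_uF_u$ is relatively
$C$-definable, so we need only show that $p'$ concentrates on it.

Suppose not. Let $C'\supseteq C$ be a metastability basis, let
$a\models p'|C'$, and pick $u\in D$ with $a\notin F_u$. Let $s=s_{au/C'}$. By
orthogonality, the first projection of $s$ is $p'$. Let
$(a_i,u_i)_{i<\omega}$ be a Morley sequence of $s$. By symmetry, $a_i$
realizes $p'$ over $u_j$ for all $j\neq i$. So $a_i\in F_{u_j}$ if and only if
$i\neq j$. Hence $a_0\cdots a_{k-1}\in F_{u_j}$ if and only if $j\geq k$. For
large $k$, this contradicts Lemma \ref{L:basic}(1) for $s$.
\end{proof}

We call $L(p)$ the \emph{hull} of $p$. Note that $L(g\cdot p)=L(p)$ for all
$g\in G$.

\subsection{Absorption}

\begin{defn}
Let $p$ be stably dominated over $C$. An element $b\in G$ \emph{absorbs $p$
over $C$} if $a\models p|Cb$ implies $a\models p|(C,a\cdot b)$.
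\end{defn}

Since $a\models p|Cb$ determines $\tp(a/Cb)$, it is enough to check this for
one $a$. For $\phi(x,y)$ over $C$, let $\delta_\phi(x,y)$ be the formula
$\phi(x,y)\leftrightarrow\neg\dsc{p}{x'}\phi(x',y)$. Then $b$ absorbs $p$ over
$C$ if and only if $\neg\dsc{p}{x}\delta_\phi(x,x\cdot b)$ holds for every
$\phi$. In particular, the set of such $b$ is pro-$C$-definable.

\begin{lem}\label{L:absorb}
Let $p$ be stably dominated over $C$.
\begin{enumerate}
\item If $s$ is a type on $G$, stably dominated over $B\supseteq C$, and $p$
  concentrates on $\Stab(s)$, then every $b\models s|B$ absorbs $p$ over $C$.
\item If $C$ is a metastability basis and $b$ absorbs $p$ over $C$, then $p$
  concentrates on a left coset of $\Stab(s_{b/C})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a\models p|Bb$. By symmetry $b\models s|Ba$. As $a\in\Stab(s)$, we
get $a\cdot b\models s|Ba$. By symmetry again, $a\models p|(B,a\cdot b)$.

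(2) Let $s=s_{b/C}$, let $B=\acl(\Gamma_C(b))$ and let $a\models p|Cb$. By
orthogonality, $a$ realizes both $p|Bb$ and $p|(B,a\cdot b)$. The first of
these gives $b\models s|Ba$. So $a\cdot b$ realizes $(a\cdot s)|Ba$ and
$(p\star s)|B$. The second then gives $a\cdot b\models(p\star s)|Ba$, by
symmetry. The types $a\cdot s$ and $p\star s$ are stably dominated over $Ba$
and agree over $Ba$, so they are equal. This equality depends only on
$\tp(a/B)$. Hence $a^{-1}\cdot a'\in\Stab(s)$ for all $a,a'\models p|B$.
\end{proof}

The stabilizer of a stably dominated type need not be stably dominated. The
next proposition shows that the hulls inside it always are.

\begin{prop}\label{P:stab}
Assume that $p$ concentrates on a left coset of $\Stab(s)$, for some stably
dominated type $s$ on $G$. Then $L(p)$ is connected stably dominated.
\end{prop}

\begin{proof}
Let $L=L(p)$, so that $L\leq\Stab(s)$. After a left translation, we may assume
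that $p$ concentrates on $L$. Let $C$ be a metastability basis over which $p$
and $s$ are stably dominated.

\begin{claim}
Some element of $L$ absorbs $p$ over $C$.
\end{claim}

\begin{proof}
Let $b\models s|C$ and $a\models p|Cb$. By Lemma \ref{L:absorb}(1),
$a\models p|(C,a\cdot b)$. Let $w$ enumerate the codes of the right cosets
$F\cdot b$, where $F$ ranges over the relatively $C$-definable subgroups
containing $L$, and let $A=\acl(Cw)$. Since $a\in L$, we have
$F\cdot b=F\cdot a\cdot b$ for each $F$. Therefore
\[A\subseteq\acl(Cb)\cap\acl(C,a\cdot b).\]

By (E), $\tp(b/A)$ has a global $A$-invariant extension $r$. Let
$c\models r|\acl(C,a,b)$. Then $c\in L\cdot b$, so $b':=b\cdot c^{-1}$ lies in
$L$. The type $r$ is invariant over $\acl(Cb)$, and $a$ realizes $p$ over that
set. So symmetry gives $a\models p|(C,b,c)$. The same argument over
$\acl(C,a\cdot b)$ gives $a\models p|(C,a\cdot b,c)$. Thus $a\models p|Cb'$
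and $a\models p|(C,a\cdot b')$.
\end{proof}

Let $b'$ be as in the Claim and let $s'=s_{b'/C}$. This type concentrates on
$L$. By Lemma \ref{L:absorb}(2), $p$ concentrates on a left coset of
$\Stab(s')$, so $L\leq\Stab(s')$ by minimality. Thus $s'$ is a left-invariant
stably dominated type on $L$.
\end{proof}

\subsection{Invariant measures}

\begin{prop}\label{P:amenable}
If $p$ concentrates on a definably amenable pro-definable subgroup $A\leq G$,
then $L(p)$ is connected stably dominated.
\end{prop}

\begin{proof}
Let $C$ be a metastability basis over which $A$ is defined and $p$ is stably
dominated. By Lemma \ref{L:absorb}(2) and Proposition \ref{P:stab}, it
suffices to find $b\in A$ that absorbs $p$ over $C$. Let $\mu$ be a
left-invariant measure on $A$. By compactness, it suffices to show that, for
each $\phi$ over $C$, the relatively definable set
\[Y=\{b\in A:\dsc{p}{x}\delta_\phi(x,x\cdot b)\}\]
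has measure zero.

Let $(a_i)_{i<k}$ be a Morley sequence of $p$ over $C$. Lemma
\ref{L:basic}(1), applied to $\phi(x,y)$ and to $\delta_\phi(x,x\cdot y)$,
gives an $m$ independent of $k$ with the following properties. Each $y$
satisfies $\delta_\phi(a_i,y)$ for at most $m$ indices. Each $b\in Y$
satisfies $\delta_\phi(a_i,a_i\cdot b)$ for at least $k-m$ indices. As $\mu$
is invariant under each $a_i$,
\[(k-m)\,\mu(Y)\leq\sum_{i<k}\mu\{b:\delta_\phi(a_i,a_i\cdot b)\}
=\sum_{i<k}\mu\{y:\delta_\phi(a_i,y)\}\leq m.\]
Since $k$ is arbitrary, $\mu(Y)=0$.
\end{proof}

\section{Limit stably dominated groups}

\begin{defn}
The group $G$ is \emph{$\Gamma$-amenable} if every stably dominated type on
$G$ concentrates on a coset of a connected stably dominated subgroup. We write
$H(G)$ for the union of all the connected stably dominated subgroups of $G$.
\end{defn}

The side of the coset is immaterial, since a left coset of a subgroup is a
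right coset of a conjugate. By Proposition \ref{P:stab}, applied with $s=e_S$,
the group $G$ is $\Gamma$-amenable if and only if every hull $L(p)$ is
connected stably dominated. It follows that $\Gamma$-amenability passes to
relatively definable subgroups.

\begin{prop}\label{P:directed}
If $G$ is $\Gamma$-amenable, then any small family $(S_i)_{i\in I}$ of
connected stably dominated subgroups is contained in a single one.
\end{prop}

\begin{proof}
Write $e_i=e_{S_i}$, and first consider two subgroups. The type $e_1\star e_2$
concentrates on a coset $g\cdot S$, with $S$ connected stably dominated. This
type is invariant under right translation by $S_2$, so $S_2\leq S$. It follows
that $e_1$ concentrates on $g\cdot S$, so $S_1\leq S$ by Remark \ref{R:coset}.
Induction gives the result for finite families.

In general, let $C$ be a metastability basis over which all the $e_i$ are
stably dominated. By the finite case and Lemma \ref{L:absorb}(1), any finitely
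many of the $e_i$ are absorbed over $C$ by a common element. By compactness,
some $b$ absorbs all of them. Let $s=s_{b/C}$. By Lemma \ref{L:absorb}(2) and
Remark \ref{R:coset}, we have $S_i\leq\Stab(s)$ for all $i$. Now $s$
concentrates on a right coset $S\cdot g$, with $S$ connected stably dominated.
If $h\in S_i$ and $c$ realizes $s$ over a large enough base, then $c$ and
$h\cdot c$ both lie in $S\cdot g$. So $h\in S$.
\end{proof}

Given directedness, the next proof follows that of
\cite[Proposition 5.9 and Theorem 5.16]{HR}.

\begin{prop}\label{P:H}
If $G$ is $\Gamma$-amenable, then $H(G)$ is a normal limit stably dominated
subgroup, pro-definable over the parameters of $G$, and $G/H(G)$ is almost
$\Gamma$-internal.
\end{prop}

\begin{proof}
Write $H=H(G)$. It is a subgroup by Proposition \ref{P:directed}, and it is
clearly normal. Let $G$ be defined over $C$. Choose $\kappa\geq|C|+|T|$ such
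that every definable type on $G$ is defined over a set of size $\kappa$, and
let $M\supseteq C$ be a small $\kappa^+$-saturated model. By Proposition
\ref{P:directed}, some connected stably dominated $S$ contains all those whose
generic is defined over $M$. Write $S=S_t$, where $e_S$ is defined over the
tuple $t$, and let $q=\tp(t/C)$.

Every connected stably dominated subgroup has a conjugate over $C$ whose
generic is defined over $M$. So it lies in $S_{t'}$ for some $t'\models q$.
Hence $H=\bigcup_{t\models q}S_t$, and this set is pro-$C$-definable by
compactness. Small subfamilies have upper bounds by Proposition
\ref{P:directed}. So $H$ is limit stably dominated.

Now enlarge $C$ to a metastability basis, and let $f$ enumerate the
$C$-definable maps from $G$ to $\Geq$. For $b\in G$, the type $s_{b/C}$
concentrates on a coset of $H$. By Remark \ref{R:coset}, this coset contains
every realization of $\tp(b/\acl(Cf(b)))$. There are boundedly many types over
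$\acl(Cf(b))$, so each fiber of $f$ meets boundedly many cosets of $H$.
\end{proof}

\begin{thm}\label{T:main}
The following are equivalent.
\begin{enumerate}
\item $G$ has a normal limit stably dominated subgroup $H$ with $G/H$ almost
  $\Gamma$-internal.
\item $G$ has a definably amenable pro-definable subgroup $A$ with $G/A$
  almost $\Gamma$-internal.
\item $G$ is $\Gamma$-amenable.
\end{enumerate}
Moreover, any $H$ as in \textup{(1)} is equal to $H(G)$.
\end{thm}

\begin{proof}
Assume (1). Any finite subset of $H$ lies in some $S_t$, so it fixes a global
type on $H$. By compactness, some global type on $H$ is fixed by all of $H$.
So (2) holds with $A=H$.

Assume (2), witnessed by a map $f$ to $\Geq$. Let $p$ be stably dominated over
a set $C$ over which $A$ and $f$ are defined. By orthogonality, $f$ is
constant on the realizations of $p|C$. So a long enough Morley sequence of $p$
has two terms in the same left coset of $A$. It follows that $p$ concentrates
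on a coset $g\cdot A$. By Proposition \ref{P:amenable},
$L(p)=L(g^{-1}\cdot p)$ is connected stably dominated. This proves (3).

Proposition \ref{P:H} shows that (3) implies (1). Finally, let $H$ be as in
(1). Then $H\leq H(G)$ by definition. As we just saw, each $e_S$ concentrates
on a coset of $H$, so $H(G)\leq H$ by Remark \ref{R:coset}.
\end{proof}

\begin{cor}\label{C:examples}
Definably amenable groups, in particular solvable groups, are
$\Gamma$-amenable. So are stably dominated groups, and so are the relatively
definable subgroups of any of these.
\end{cor}

\begin{proof}
Condition (2) holds with $A=G$ in the first case, and with $A$ the connected
component in the second. A solvable group is amenable as an abstract group,
hence definably amenable.
\end{proof}

\section{Definability}\label{S:def}

In this section $G$ is a definable group.

\subsection{Kernels of definable homomorphisms}

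\begin{lem}\label{L:envelope}
Assume that $T$ is NIP. Let $(F_u)_{u\in D}$ be a definable family of
subgroups of $G$.
\begin{enumerate}
\item There is an $m$ such that every finite $Z\subseteq G$ has a subset $Z_0$
  of size at most $m$ for which $Z_0\subseteq F_u$ implies $Z\subseteq F_u$.
\item Let $H\leq G$ be $\infty$-definable, and assume that every finite subset
  of $H$ lies in some $F_u$. Then there is a definable subgroup $E\geq H$
  every small subset of which lies in some $F_u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z_0=\{g_1,\ldots,g_k\}$ be a minimal subset with this property. By
minimality, there are $u_j$ such that $g_i\in F_{u_j}$ if and only if
$i\neq j$. For $J\subseteq\{1,\ldots,k\}$, the product $\prod_{i\in J}g_i$
lies in $F_{u_j}$ if and only if $j\notin J$. So NIP bounds $k$.

(2) By compactness, there is a definable set $Y\supseteq H$ such that any $m$
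elements of $Y$ lie in a common $F_u$. For $g\in Y^m$, let $F(g)$ be the
intersection of those $F_u$ that contain all the entries of $g$. By (1), the
groups $F(g)$ form a directed family. So $E=\bigcup_{g\in Y^m}F(g)$ is a
definable subgroup containing $Y$. Each finite subset of $E$ lies in some
$F(g)$, and hence in some $F_u$. By saturation, the same holds for small
subsets.
\end{proof}

\begin{thm}\label{T:kernels}
Assume that $\Gamma$ is NIP and that $G$ is $\Gamma$-amenable. Then $H(G)$ is
an intersection of definable normal subgroups $N$ with $G/N$ almost
$\Gamma$-internal.

If $\Gamma$ is $o$-minimal, each $G/N$ is definably isomorphic to a definable
group $\Lambda\subseteq\Gamma^n$. If \FD{} holds, then $N/H(G)$ is profinite
for one of these $N$.
\end{thm}

\begin{proof}
By Proposition \ref{P:NIP}, $T$ is NIP. Write
$H=H(G)=\bigcup_{t\models q}S_t$, with $q$ a complete type over $C$. Let
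$X\supseteq H$ be a $C$-definable set. Each $S_t$ is an intersection of
$Ct$-definable subgroups, so one of these lies in $X$. As $q$ is complete, the
same formula works for all $t\models q$. We thus obtain a definable family of
subgroups contained in $X$, such that every finite subset of $H$ lies in one
of them. By Lemma \ref{L:envelope}, there is a definable subgroup $E$ with
$H\leq E\subseteq X$. The intersection $N$ of the conjugates of $E$ is
definable and normal, and it contains $H$. As $X$ varies, these groups $N$
have intersection $H$.

Let $B$ be a metastability basis over which $N$ is defined. For $b\in G$, the
type $s_{b/B}$ concentrates on a coset of $N$, so
$b\cdot N\in\acl(\Gamma_B(b))$. By compactness, $G/N$ is almost
$\Gamma$-internal. In the $o$-minimal case, apply Fact \ref{F:groups}(5).

Under \FD, the dimension of $G/N$ is at most $\dimo(G)$. Choose $N$ for which
it is maximal. If $N'$ is definable and normal and $H\leq N'\leq N$, then
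$N/N'$ has dimension zero, so it is finite. Hence $N/H$ is profinite.
\end{proof}

\subsection{The limit stably dominated subgroup in finite rank}

\begin{thm}\label{T:def}
Assume \FDo, and let $G$ be $\Gamma$-amenable. Then $H(G)$ is definable and
$G/H(G)$ is $\Gamma$-internal. Moreover, $H(G)$ is connected and carries a
left-invariant definable type.
\end{thm}

\begin{proof}
Let $H=H(G)$. By Theorem \ref{T:kernels}, there is a definable normal subgroup
$N\geq H$ with $N/H$ profinite. The letters $S,S',S_0$ will denote connected
stably dominated subgroups of $G$. Choose $S_0$ so that
\[n:=\max\{d(S):S\geq S_0\}\]
is as small as possible. Then every $S$ is contained in some $S'\geq S_0$ with
$d(S')=n$.

Call a definable subgroup $F$ \emph{good} if it contains $S_0$ and has a
definable homomorphism $\theta$ onto a stable group $\ff$ of Morley rank $n$.

\begin{claim}\label{C:good}
If $F$ is good, then $H(F)$ is definable and connected stably dominated, and
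$F$ has a smallest definable subgroup $F^0$ of finite index.
\end{claim}

\begin{proof}
The group $F$ is $\Gamma$-amenable. Let $B$ be a metastability basis
containing all the parameters, and choose $b\in F$ with $\theta(b)$ generic in
$\ff$ over $B$. Let $s=s_{b/B}$. By orthogonality, $\theta_\star s$ is generic
in $\ff$. It concentrates on a coset of the connected group $\theta(L(s))$, so
$\theta(L(s))=\ff^0$. By Proposition \ref{P:directed}, some $S\leq F$ contains
$L(s)$ and $S_0$.

Suppose that $S\leq S'\leq F$. Then $\theta(S)=\theta(S')=\ff^0$, and
$d(S')\leq n$ by the choice of $n$. So $d(S')=n$. By Fact \ref{F:groups}(1),
$e_S$ is generic in $S'$, whence $S=S'$. By directedness, $H(F)=S$.

By Theorem \ref{T:kernels} applied to $F$, the group $S$ has profinite index
in a definable subgroup of $F$. That subgroup is stably dominated, with
connected component $S$. So $S$ is definable by Fact \ref{F:groups}(3). The
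quotient $F/S$ is $\Gamma$-internal, and every definable subgroup of finite
index contains $S$. The existence of $F^0$ now follows from Fact
\ref{F:groups}(5).
\end{proof}

\begin{claim}\label{C:family}
There is a definable family $(F_u)_{u\in D}$ of good subgroups of $N$ such
that every finite subset of $H$ lies in some $F_u$.
\end{claim}

\begin{proof}
Write $H=\bigcup_{t\models q}S_t$, over a base containing the parameters of
$N$ and $S_0$. In the proof of Proposition \ref{P:H} we may enlarge $S_t$, so
we may assume that $S_t\geq S_0$ and $d(S_t)=n$. By Fact \ref{F:groups}(1),
$S_t$ has a definable homomorphism onto a stable group of rank $n$. By
compactness, it extends to a definable subgroup $F_t$ with
$S_t\leq F_t\leq N$. The formulas involved can be taken independent of
$t\models q$.

Let $D$ be the set of parameters $u$ for which these formulas define a
subgroup $F_u\leq N$ on which $e_{S_0}$ concentrates, together with a
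homomorphism from $F_u$ onto a stable group of rank $n$. The set $D$ is
definable, because $e_{S_0}$ and Morley rank are definable.
\end{proof}

Let $E$ be given by Lemma \ref{L:envelope} for this family. Then
$H\leq E\leq N$, so $E/H$ is bounded. Hence some $F_u$ contains a set of
representatives of $E/H$. Since $H$ is an intersection of definable subgroups
of finite index in $N$, it contains $F_u^0$. So $E/H$ is finite, and $H$ is
definable. By Theorem \ref{T:kernels}, $G/H$ is $\Gamma$-internal. The group
$H$ is connected because it is a union of connected groups.

It remains to find an invariant definable type. We may now take $N=H$ in Claim
\ref{C:family}. Let $m$ be as in Lemma \ref{L:envelope}(1). The sets
$\{u\in D:g_1,\ldots,g_m\in F_u\}$, for $g_1,\ldots,g_m\in H$, form a
definable filter basis. By Fact \ref{F:groups}(4), some definable type
$\rho(u)$ contains them all. Let $e_u$ be the generic of $H(F_u)$. It is
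definable over $u$ and the parameters of the family. Let $r$ be the type
obtained by first realizing $\rho$ by $u$, and then realizing $e_u$. It is
definable \cite[Lemma 2.3]{HR} and concentrates on $H$.

Let $g\in H$, say $g\in S$. Let $B$ be a base containing $g$ and all the
parameters so far, including those of $S$. Let $u\models\rho|B$ and
$a\models e_S|Bu$. By symmetry $u\models\rho|Ba$, so $a\in F_u$. Thus $e_S$
concentrates on $F_u$. Therefore $S\leq H(F_u)$ and $g\cdot e_u=e_u$. It
follows that $g\cdot r=r$.
\end{proof}

\begin{cor}\label{C:double}
Assume \FDo. Suppose that the definable group $G$ has a definably amenable
definable subgroup $B$ with finitely many double cosets. Then $H=H(B)$ is a
definable limit stably dominated subgroup, and $H\backslash G/H$ is
$\Gamma$-internal.
\end{cor}

\begin{proof}
Apply Theorem \ref{T:def} to $B$. As $H$ is normal in $B$, the set of double
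cosets of $H$ inside $B\cdot g\cdot B$ is a definable image of $(B/H)^2$.
\end{proof}

\section{Stably dominated subgroups of maximal rank}

We now make no amenability assumption. Proposition \ref{P:stab} still produces
stably dominated groups inside stabilizers, so we look for a large stabilizer.

\begin{thm}\label{T:vD}
Assume \FD, and let $G$ be a definable group. Then $G$ has a definable stably
dominated subgroup whose connected component $L$ satisfies $d(L)=\dimst(G)$.
Under \FDo, the group $L$ is itself definable.
\end{thm}

\begin{proof}
Let $n=\dimst(G)$. Call a stably dominated type $p$ on $G$ \emph{full} if
$d(p)=n$. Translates of full types are full.

\begin{claim}\label{C:full}
If $p_1$ and $p_2$ are full, then so is $p_1\star p_2$.
\end{claim}

\begin{proof}
Let $(a,b)\models p_1\otimes p_2$ over a large enough base $C$, and let
$c=a\cdot b$. The sets $\St_C(a)$ and $\St_C(b)$ are independent, and the pair
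$(a,b)$ is interdefinable with $(b,c)$. By \eqref{E:subadd},
\[2n\leq d(b,c/C)\leq d(b/Cc)+d(c/C)\leq n+d(c/C).\qedhere\]
\end{proof}

Let $f$ be a definable map from $G$ onto a stable set of rank $n$. Choose
$b\in G$ with $f(b)$ of rank $n$ over a metastability basis $C_0$ that
contains the parameters of $f$. By orthogonality, $p=s_{b/C_0}$ is a stably
dominated type whose image under $f$ has rank $n$. Let $C$ be a base for $p$
and $f$.

\begin{claim}\label{C:stabfull}
Some full type concentrates on $\Stab(p)$.
\end{claim}

\begin{proof}
Let $(a_i)_{i<\omega}$ be a Morley sequence of $p$ over $C$. For
$k\leq\omega$, let $z_k=(a_i^{-1}\cdot a_j)_{i,j<k}$. For finite $k\geq1$, the
tuple $z_k$ is interdefinable with a tuple of $k-1$ elements of $G$. So
$d(z_k/C)\leq(k-1)n$ by \eqref{E:subadd}. The tuple $(f(a_i))_{i<k}$ has rank
$kn$ over $C$. By additivity and stable embeddedness, it has rank at least $n$
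over $Cz_k$.

By additivity again, some subtuple with at most $n$ indices has rank at least
$n$ over $Cz_k$. The sequence is totally indiscernible, and $\dcl(Cz_k)$ is
unchanged when its first $k$ terms are permuted. So $y:=(f(a_i))_{i<n}$ has
rank at least $n$ over $Cz_k$ for all finite $k\geq n$. Hence it has rank at
least $n$ over $Cz_\omega$.

Let $B\supseteq Cz_\omega$ be a metastability basis. After moving $B$ by an
automorphism over $Cz_\omega$, we may assume that $y$ has rank at least $n$
over $B$. Since $y\in\dcl(Ba_0)$, orthogonality shows that $s=s_{a_0/B}$ is
full.

Let $a'\models\tp(a_0/Cz_\omega)$ and let $g=a'\cdot a_0^{-1}$. Then
$g\cdot a_i=a'\cdot(a_0^{-1}\cdot a_i)$, so $(g\cdot a_i)_{i<\omega}$ is again
a Morley sequence of $p$ over $C$. By Lemma \ref{L:basic}(1), $p$ is the
average type of both sequences. So $g\in\Stab(p)$. Thus $s$ concentrates on
$\Stab(p)\cdot a_0$, and $s\cdot a_0^{-1}$ is as required.
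\end{proof}

Let $r$ be as in Claim \ref{C:stabfull}. By Proposition \ref{P:stab}, $L=L(r)$
is connected stably dominated. After a left translation, we may assume that
$r$ concentrates on $L$. Let $\theta:L\to\fl$ be as in Fact \ref{F:groups}(1),
and let $\pi=\theta_\star r$. By compactness, $\theta$ extends to a definable
subgroup of $G$. So, by minimality of the hull, $\pi$ does not concentrate on
a left coset of a proper definable subgroup of $\fl$.

The Morley ranks of the powers $\pi^{\star k}$ are non-decreasing and bounded.
Choose $k$ such that $\pi^{\star k}$ and $\pi^{\star(k+1)}$ have the same
rank. Then $a\cdot\pi^{\star k}=\pi^{\star(k+1)}$ for generic $a\models\pi$.
So $\pi$ concentrates on a left coset of $\Stab(\pi^{\star k})$. This
stabilizer is therefore $\fl$, and $\pi^{\star k}$ is generic. By Fact
\ref{F:groups}(1), $r^{\star k}=e_L$. By Claim \ref{C:full}, $d(L)=n$. We
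conclude by parts (2) and (3) of Fact \ref{F:groups}.
\end{proof}

\begin{cor}
Assume \FD. A definable group is either $\Gamma$-internal or contains an
infinite definable stably dominated subgroup.
\end{cor}

\begin{proof}
If $\dimst(G)>0$, apply Theorem \ref{T:vD}. Otherwise every stably dominated
type on $G$ is realized. By (B), the group $G$ is then almost
$\Gamma$-internal, and Fact \ref{F:groups}(5) applies.
\end{proof}

\end{document}
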